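\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\begin{titlepage}
\begin{center}
{\large \bf Stimulated handedness of photons in curved spacetime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A gravitational field that changes inside a bath of unpolarized radiation can emit photons with a net helicity. We compute this stimulated emission exactly, for fields of any strength, without horizons or ergoregions, whose time dependence is confined to a bounded region. The emitted helicity depends only on the initial and final geometries and on the spectrum of the bath. If both geometries are static and the bath is a blackbody at temperature $T$, it equals $-\kappa T+\cA+O(1/T)$. Here $\kappa$ is a length that measures the change in chirality of the geometry, and $\cA$ is the integrated electromagnetic duality anomaly. A hot bath therefore releases the anomaly as real photons. For weak fields we find the emission explicitly at every temperature.
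\end{abstract}
\end{titlepage}

The response of a quantum field to gravity depends on the quanta that are already present. An expanding universe creates more bosons in a mode that is occupied than in an empty one \cite{Parker}, and radiation falling on a black hole enhances its emission \cite{Wald}. In this essay we work out the corresponding stimulated process for the handedness of light.

Source-free Maxwell theory is invariant under rotations of the electric field into the magnetic one, and the associated charge $Q_D$ is the net helicity \cite{Calkin}. Agullo, del Rio and Navarro-Salas found that this symmetry is anomalous in curved spacetime \cite{ADN,essay}; the magnetic part of the current had been studied earlier \cite{DKVZ}. With the coefficient as corrected in \cite{ADN18}, the expectation value of $Q_D$ changes by
\be\label{anomaly}
\cA=-\frac{1}{96\pi^2}\int d^4x\sqrt{-g}\,R_{\mu\nu\rho\tau}{}^{\star}R^{\mu\nu\rho\tau}=\frac16\int p_1 .
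\ee
We use $\hbar=c=k_B=1$, $\epsilon_{0123}=\sqrt{-g}$ and $p_1=-R^\mu{}_\nu\wedge R^\nu{}_\mu/8\pi^2$. Later work evaluated (\ref{anomaly}) for gravitational waves and black hole mergers \cite{later} and explored an analog in accelerating waveguides \cite{guide}, always with emission from the vacuum in view. Ref.~\cite{essay} closes by arguing that a stimulated effect should exist too, with possible consequences for the cosmic microwave background (CMB). To our knowledge it has not been derived. It cannot be read off from (\ref{anomaly}), which is the same in every state, and each classical wave conserves its own helicity.

Fermions suggest where to look. An impurity in a metal modifies the density of states and thereby binds a charge, given by the Friedel sum rule \cite{Friedel}. Since charge is conserved, the opposite amount must appear far away. For relativistic fermions the charge bound in the vacuum is a spectral asymmetry, which thermal particles screen at high temperature \cite{NS}. We will prove that a chiral geometry binds helicity from a photon bath in a similar way, and that the opposite amount is radiated. For blackbody radiation and a geometry that evolves between two static configurations, the radiated helicity is
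\be\label{main}
Q=-\kappa\,T+\cA+O(1/T).
\ee
The main difficulty is that the Bose distribution diverges at zero frequency, which lies in the continuous spectrum. The closest trace formulas that we know for Maxwell fields \cite{SW} involve smooth even functions of the frequency, and so do not distinguish the two helicities.

We begin with the classical theory. Consider on $\mathbb R^4$ the metric
\[
ds^2=-\alpha^2dt^2+\sigma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\]
Let $\vec{\mathcal E}$ and $\vec{\mathcal B}$ be the fields measured by observers normal to the slices, multiplied by $\sqrt{\det\sigma}$. In terms of the self-dual combination $\psi=(\vec{\mathcal E}+i\vec{\mathcal B})/\sqrt2$, Maxwell's equations are those of an impedance-matched medium \cite{Pleb},
\be\label{maxwell}
i\partial_t\psi=\nabla\times(M\psi),\qquad \nabla\cdot\psi=0,\qquad
M\psi=\frac{\alpha\,\sigma\psi}{\sqrt{\det\sigma}}-i\beta\times\psi ,
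\ee
with the vector operations of Euclidean space. The Hermitian matrix $M$ encodes the conformal class of the metric, and it is positive where $\partial_t$ is timelike. We make three assumptions.
\begin{itemize}
\item[(i)] $M$ is smooth, has bounded derivatives and is uniformly positive.
\item[(ii)] $|M-1|\le c/(1+|x|)$, which allows a Newtonian tail.
\item[(iii)] $\dot M$ vanishes outside the region $t_1\le t\le t_2$, $|x|\le r_0$.
\end{itemize}
The field need not be weak, slow or symmetric, and no field equation is imposed on it. The letter $c$ denotes constants that may depend on the geometry.

Let $\cH$ be the space of square-integrable, divergence-free fields, $P$ the orthogonal projector onto it, and $C=\nabla\times$. Write $\bar M=PM$ on $\cH$. At each time the generator
\be
D=C\bar M
\ee
is injective and self-adjoint in the energy product $\langle\psi,M\psi\rangle$. We call its initial and final values $D_1$ and $D_2$. Its time derivative is $\dot D=DV$, with $V=\bar M^{-1}P\dot M$. The duality charge $Q_D=\langle\psi,C^{-1}\psi\rangle$ does not involve the metric, and its classical conservation says that the propagator $U$ from $t_1$ to $t_2$ obeys $UCU^*=C$.

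Photons are counted with the norm $\||D|^{-1/2}\psi\|$, taken in the energy product. Since $D^{-1}=\bar M^{-1}C^{-1}$, interpolation shows that this norm is equivalent to $\||C|^{-1/2}\psi\|$. It therefore defines the same space $\cK$ at all times. The propagator is bounded and invertible on $\cH$ by the energy estimate. It is also so in the norm $\|C^{-1}\psi\|$, because $C^{-1}U=(U^*)^{-1}C^{-1}$, and hence on $\cK$.

We now quantize. In a stationary geometry the field is expanded in eigenfunctions $u_\lambda$ of $D$ with unit energy norm,
\be\label{modes}
\psi=\sum_{\lambda>0}\sqrt{\lambda}\;a_\lambda u_\lambda+\sum_{\lambda<0}\sqrt{|\lambda|}\;b^\dagger_\lambda u_\lambda ,
\ee
where sums stand for spectral integrals. This realizes the canonical commutator $[\psi,\psi^\dagger]=C$. Because $\langle u_\lambda,C^{-1}u_\lambda\rangle=1/\lambda$, the operators $a^\dagger$ and $b^\dagger$ create photons of helicity $+1$ and $-1$, respectively.

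An isotropic, unpolarized bath is the stationary Gaussian state in which every mode of frequency $\omega=|\lambda|$ has the same occupation $n(\omega)$. We require $\omega n(\omega)$ to be smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives, as it is for Planck's law. By (\ref{modes}), the bath adds to the vacuum two-point function $\langle\psi\psi^\dagger\rangle$ the bounded operator
\be
|D|\,n(|D|)\,\bar M^{-1}=F(D)\,C,\qquad F(\lambda)=\sgn(\lambda)\,n(|\lambda|).
\ee
Suppose that this is the state before $t_1$. By $t_2$ the added term has become $UF(D_1)CU^*=UF(D_1)U^{-1}C$. It exceeds the stationary bath of the final geometry by $\Delta C$, where
\be\label{Delta}
\Delta=UF(D_1)U^{-1}-F(D_2).
\ee
This operator describes the stimulated emission. If $\Pi_\pm$ project on the positive and negative spectrum of $D_2$, the excess numbers of photons of the two helicities are $N_\pm=\pm\Tr\Pi_\pm\Delta$. The net helicity is
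\be
Q=N_+-N_-=\Tr\Delta .
\ee
Spontaneous emission is a separate additive term, independent of $n$.\footnote{It adds no net helicity whenever it produces finitely many photons. Split $U$ into blocks between the positive and negative spectral subspaces of $D_1$ and $D_2$ in $\cK$. Conservation of $Q_D$ gives $U_{++}U_{++}^*=1+U_{+-}U_{+-}^*$ and $U_{++}^*U_{++}=1+U_{-+}^*U_{-+}$. Thus $U_{++}$ is invertible, the two left-hand sides are unitarily equivalent, and the created numbers $\Tr U_{+-}U_{+-}^*$ and $\Tr U_{-+}^*U_{-+}$ coincide. This agrees with Gibbons' observation that photons undergo no level crossing \cite{Gibbons}. Our derivation does not use this remark.}

Our first result is a sum rule. {\em Under (i)--(iii), $\Delta$ is of trace class on $\cK$, so that $N_\pm$ are finite, and}
\be\label{sumrule}
Q=-\Tr\big[F(D_2)-F(D_1)\big]=-\int_{t_1}^{t_2}dt\,\Tr\big[V D\,n'(|D|)\big].
\ee
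The proof uses the following estimates, derived in Appendix A. Let $\chi$ be a smooth function of compact support, equal to one for $|x|\le r_0$, so that $V=V\chi$. Let $\|\cdot\|_1$ be the trace norm. On $\cH$,
\be\label{local}
\|\chi f(D)\|_1\le c\,\sup_\lambda|\lambda|(1+|\lambda|)^4|f(\lambda)| .
\ee
On $\cK$, if $f_\Lambda(\lambda)=f(\lambda/\Lambda)$ and $f$ is smooth with support in $1/2\le|\lambda|\le2$,
\be\label{band}
\|\partial_tf_\Lambda(D)\|_1\le c\,\|f\|_{C^3}\,\Lambda^{3/2}(1+\Lambda)^4,\qquad
\Tr\partial_tf_\Lambda(D)=\Tr\big[VDf_\Lambda'(D)\big].
\ee

Choose a smooth partition of unity $\varphi_j(\omega)=\varphi(\omega/2^j)$, $j\in\mathbb Z$, with $\varphi$ supported in $[1/2,2]$, and put $F_j(\lambda)=F(\lambda)\varphi_j(|\lambda|)$. Let $U_t$ propagate from $t$ to $t_2$. Since $F_j(D)$ commutes with the generator at the same time,
\be\label{duhamel}
F_j(D_2)-UF_j(D_1)U^{-1}=\int_{t_1}^{t_2}dt\;U_t\,\big[\partial_tF_j(D)\big]\,U_t^{-1}.
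\ee
By (\ref{band}), the trace norm of the right-hand side decreases rapidly as $j\to+\infty$. As $j\to-\infty$ it is $O(2^{-j}\,2^{3j/2})$, where the first factor is the Bose singularity. The sum over $j$ thus converges in trace norm. Its value is $-\Delta$, because $\sum_jF_j(D)C$ converges strongly to $F(D)C$ on $\cH$. On taking the trace, $U_t$ drops out, and (\ref{band}) gives the last expression in (\ref{sumrule}). The sum over $j$ passes inside that trace by (\ref{local}). The same argument with $U$ and $U_t$ replaced by the identity gives the middle expression. This proves (\ref{sumrule}).

The excess is indeed radiated. After $t_2$ it evolves by conjugation with $e^{-iD_2t}$. If $D_2$ has no eigenvalues, the RAGE theorem \cite{RS} shows that its contribution to every smeared two-point function tends to zero in time average. Each bounded region then relaxes to the stationary bath, while $Q$ is carried away. Eigenvalues are absent, in particular, if the exterior is Minkowski or Schwarzschild. There the radial equations have integrable potentials and no square-integrable solutions at nonzero frequency, and unique continuation \cite{Aron} extends the vanishing of the field to the interior.

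The middle expression in (\ref{sumrule}) contains only the two end geometries. A violent process and an adiabatic one may emit very different energies, yet they emit the same helicity. A cyclic process emits none. Nor does one that joins two mirror-symmetric geometries with a common exterior and a common mirror, since the reflection reverses the sign of $D_1$ and $D_2$.

We can now connect the sum rule to the anomaly. Suppose that the end geometries are static, $\beta=0$, while the intermediate ones are arbitrary. Let the bath have the form $n(\omega)=\nu(\omega/T)$, with $\nu(x)=\nu_{-1}/x+\nu_0+O(x)$ at small $x$. Our second result is that {\em as $T\to\infty$,}
\be\label{highT}
Q=-\nu_{-1}\,\kappa\,T-2\nu_0\,\cA+O(1/T),
\ee
{\em where $\cA$ is the spacetime integral (\ref{anomaly}) and $\kappa$ is the finite limit}
\be\label{kappa}
\kappa=\lim_{\Lambda\to\infty}\Tr\Big[D_2^{-1}\theta(|D_2|/\Lambda)-D_1^{-1}\theta(|D_1|/\Lambda)\Big].
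\ee
Here $\theta$ is any smooth function of compact support that equals one near zero.

To prove it, define the linear functional $J[f]=-\int dt\Tr[VDf(|D|)]$, so that $Q=J[n']$. At low frequencies it is controlled by (\ref{local}), which gives $|J[f]|\le c\sup\omega^2(1+\omega)^4|f|$. At high frequencies it is governed by the index theorem. We show in Appendix B that, for $f$ supported in $[1/2,2]$, $\Lambda\ge1$ and some fixed $k_0$,
\be\label{plateau}
J\big[\Lambda^{-1}f(\omega/\Lambda)\big]=2\cA\int_0^\infty f\,d\omega+O\big(\Lambda^{-3/2}\|f\|_{C^{k_0}}\big).
\ee
Put $\varphi_<=\sum_{j<0}\varphi_j$, and extend $J$ to slowly decreasing functions by $J[f]=J[f\varphi_<]+\sum_{j\ge0}J[f\varphi_j]$. The two bounds show that $J[\omega^{-2}]$ is finite. Next let $f$ be integrable, with $|(\omega\partial_\omega)^kf|\le S$ for $k\le k_0$. The error (\ref{plateau}) for $f\varphi_j$ is then $O(2^{-j/2}S)$. Both $J[f\varphi_<]$ and $\int f\varphi_<$ are $O(S)$. Therefore
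\be\label{J}
J[f]=2\cA\int_0^\infty f\,d\omega+O(S).
\ee
Now separate the Bose singularity,
\[
n'(\omega)=-\frac{\nu_{-1}T}{\omega^2}+\frac1T\,r(\omega/T),\qquad r(x)=\frac{d}{dx}\Big[\nu(x)-\frac{\nu_{-1}}{x}\Big].
\]
All the derivatives $(x\partial_x)^kr$ are bounded, and $\int_0^\infty r\,dx=-\nu_0$. Applying (\ref{J}) to the second term, with $S=O(1/T)$, we obtain (\ref{highT}) with $\kappa=J[\omega^{-2}]$. The particular case $\nu=\theta(x)/x$, together with (\ref{sumrule}), identifies this number with (\ref{kappa}) and completes the proof.

Two kinds of bath deserve comment. If the spectrum is flat up to frequencies far above the curvature scale, then $Q\to-2n(0)\cA$. This is the stimulated effect anticipated in \cite{essay}. It has the usual Bose factor $2n$, but its sign is opposite to that of the anomaly. For Planck's law, $1/(e^x-1)=1/x-1/2+O(x)$, and (\ref{highT}) becomes (\ref{main}). With units restored, the emitted helicity is $-\kappa k_BT/c+\hbar\cA+\dots$. The first term is the classical response of a Rayleigh--Jeans gas, and the second is the anomaly with unit coefficient.

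There is no conflict with the state independence of (\ref{anomaly}). The vacuum polarization of the final geometry holds the helicity $\cA$, the bath around it holds $-Q$, and the radiation holds $Q$. At high temperature $-Q\simeq\kappa T-\cA$, so the bath screens the vacuum contribution and the anomaly leaves as radiation.

As an illustration, let flat space acquire a weak distortion, $M=1+m$, and let us evaluate (\ref{sumrule}) to second order in $m$.\footnote{Related parity-odd responses of a gas of chiral fermions were computed in \cite{MV}.} The first-order term vanishes on angular integration. The second-order term is
\[
Q=-\frac12\sum_{\lambda,\lambda'}\lambda\lambda'\,\frac{F'(\lambda)-F'(\lambda')}{\lambda-\lambda'}\,|m_{\lambda'\lambda}|^2 ,
\]
with matrix elements between circularly polarized plane waves. Write $C_p=i\vec p\,\times$, $\vec k=\vec p+\vec q$ and $\hat m=\int m\,e^{-i\vec q\cdot\vec x}d^3x$. Summing over helicities we find
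\be\label{second}
Q=-\,{\rm p.v.}\!\int\frac{d^3q\,d^3p}{(2\pi)^6}\;n'(p)\,
\frac{{\rm tr}\big[C_p^2\hat m^\dagger C_k\hat m+C_p\hat m^\dagger C_k^2\hat m\big]}{p^2-k^2}.
\ee
Take $\vec q$ along the $z$ axis and set $e_\pm=(1,\pm i,0)/\sqrt2$. Components of $\hat m$ with different angular momentum about this axis do not interfere. For a static field $\hat m$ is symmetric, and the components with angular momentum $0$ and $\pm1$ drop out. The remaining ones, $h_\pm e_\pm e_\pm^T$, are the transverse-traceless parts of the metric perturbation. For them the numerator in (\ref{second}) equals
\[
\pm|h_\pm|^2\Big[\tfrac12\,q\,(p^2+p_z^2)+p_z(p^2-k^2)\Big].
\]
Since $p^2-k^2=-q(2p_z+q)$, the integral over the direction of $\vec p$ is elementary:
\begin{gather}\label{weak}
Q=\frac1{16\pi^2}\int\frac{d^3q}{(2\pi)^3}\big(|h_+|^2-|h_-|^2\big)\int_0^\infty d\omega\,\omega^3n'(\omega)\,w\Big(\frac q{2\omega}\Big),\\
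w(y)=(1+y^2)\ln\Big|\frac{1+y}{1-y}\Big|-2y .\nonumber
\end{gather}

For $y<1$ one has $w=2\sum_{l\ge1}\big(\frac1{2l-1}+\frac1{2l+1}\big)y^{2l+1}$, and $w(1/y)=w(y)/y^2$. Thus $w$ is positive, and a right-handed distortion emits an excess of left-handed photons in any bath with a decreasing spectrum. In a cold blackbody the emission vanishes as $T^4$. In a hot one, $w\simeq8y^3/3$ and $\int_0^\infty w\,y^{-3}dy=\pi^2/2$ give (\ref{main}) with
\be\label{coeffs}
\kappa=\frac1{128}\int\frac{d^3q}{(2\pi)^3}\,q^2\big(|h_+|^2-|h_-|^2\big),\qquad
\cA=\frac1{96\pi^2}\int\frac{d^3q}{(2\pi)^3}\,q^3\big(|h_+|^2-|h_-|^2\big).
\ee
Both are generically nonzero. The second expression agrees with the direct expansion of (\ref{anomaly}), and so confirms its sign and coefficient without the index theorem. As a further check, the term $16y^5/15$ of $w$ reproduces the residue $-\frac1{60\pi^2}\int\epsilon^{ijk}R_{il}\nabla_jR_k{}^l$ of the eta function of curl at $-2$, found in \cite{BCV}.

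If frame dragging persists at late times, (\ref{sumrule}) still holds but (\ref{highT}) does not. For $m=-i\beta\times$, with transverse components $\beta_\pm e_\pm$, the numerator in (\ref{second}) is $\pm2q\,(p^2-p_z^2)|\beta_\pm|^2$. In a hot blackbody this leads to
\be
Q\simeq-\frac{T^2}{6}\int d^3x\;\beta\cdot(\nabla\times\beta),
\ee
which has the form expected from the photonic chiral vortical effect \cite{CVE}.

These formulas fix the size of the effect. A chiral distortion of amplitude $\varepsilon$ and extent $L$ has $\cA\sim\varepsilon^2$ and $\kappa\sim\varepsilon^2L$. For the present CMB, $T\approx1.2\times10^3\,{\rm m}^{-1}$. With $L=10$ km we have $TL\approx10^7$, so the stimulated helicity is many orders of magnitude larger than the anomaly. The region, however, contains about $(TL)^3$ photons. The net helicity per photon is thus of order $\varepsilon^2/(TL)^2$, or $\varepsilon^2/TL$ with residual frame dragging, and it is negligible on the scales of cosmic structure. Our assumptions exclude black holes and gravitational waves that escape to infinity, and the stimulated emission in those cases remains open.

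\bigskip

{\it Appendix A. Proof of (\ref{local}) and (\ref{band})}. All constants below are uniform in $t$. The operator $P_M=\bar M^{-1}PM$ projects onto $\cH$, orthogonally in the energy product. Hence $V=P_MM^{-1}\dot M$, and $V$ is self-adjoint on $\cH$ in that product. For any square-integrable field $v$ we can write $v-P_Mv=M^{-1}\nabla u$, with $\|\nabla u\|\le c\|v\|$. Applying $P$ gives
\[
P_Mv=P\big[v-(M^{-1}-1)\nabla u\big].
\]
Hardy's inequality in momentum space reads $\|C^{-1}Pv\|\le2\||x|v\|$. Together with (ii), it gives the first of the inequalities
\be\label{hardy}
\|D^{-1}P_Mv\|\le c\,\|(1+|x|)v\|,\qquad \|(1+|x|)^{-1}\psi\|\le c\,\|D\psi\| ,
\ee
and the second is its adjoint. In particular, $D^{-1}V$ is bounded, and therefore so is $|D|^{-1/2}V$.

The pair of operators $(\nabla\times M,\ \nabla\cdot)$ has an injective symbol. Interior elliptic estimates, followed by (\ref{hardy}), give for $\psi\in\cH$
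\[
\|\chi\psi\|_{H^4}\le c\sum_{k=0}^4\|\tilde\chi D^k\psi\|\le c\sum_{k=1}^5\|D^k\psi\| ,
\]
where $\tilde\chi$ is a cutoff with larger support. The embedding of $H^4$ into $L^2$ on a three-dimensional ball is of trace class. Thus $\chi|D|^{-1}(1+|D|)^{-4}$ extends to a trace-class operator, which proves (\ref{local}).

Let $G=(D-z)^{-1}$. The resolvent identity gives $\dot G=-DG\,V\,G$. This holds in the operator norm of $\cK$, since $G:\cK\to\cH$, $V:\cH\to\cK$ and $DG:\cK\to\cK$ are bounded and continuous in $t$. We use the Helffer--Sj\"ostrand formula \cite{Davies},
\[
f_\Lambda(D)=\frac1\pi\int\bar\partial\tilde f_\Lambda\;G\;d^2z,\qquad
|\bar\partial\tilde f_\Lambda|\le c\,\|f\|_{C^3}\,\Lambda^{-3}|{\rm Im}\,z|^2 ,
\]
in which the almost analytic extension $\tilde f_\Lambda$ is supported in $|z|\le c\Lambda$. Choose a smooth $\vartheta$, supported in $1/4\le|\lambda|\le4$ and equal to one on $1/2\le|\lambda|\le2$. Then $f_\Lambda=f_\Lambda\vartheta_\Lambda$, and
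\be\label{split}
\partial_tf_\Lambda(D)=\big[\partial_tf_\Lambda(D)\big]\vartheta_\Lambda(D)+f_\Lambda(D)\,\partial_t\vartheta_\Lambda(D).
\ee
The map $|D|^{-1/2}$ is unitary from $\cK$ to $\cH$. It turns $\dot G\,\vartheta_\Lambda(D)$ into
\[
-\,DG\;\cdot\;|D|^{-1/2}V\;\cdot\;\chi\,\vartheta_\Lambda(D)|D|^{1/2}G .
\]
The first factor has norm at most $c\Lambda/|{\rm Im}\,z|$, and the second is bounded. By (\ref{local}), the third has trace norm at most $c\Lambda^{3/2}(1+\Lambda)^4/|{\rm Im}\,z|$. Integrating over $z$ gives the bound in (\ref{band}) for the first term of (\ref{split}). The adjoint of $f_\Lambda(D)\dot G$ factorizes in the same way, up to factors of $\sgn D$, and this bounds the second term. Finally, cyclicity gives $\Tr[\dot G\,\vartheta_\Lambda(D)]=-\Tr[VDG^2\vartheta_\Lambda(D)]$. The first term of (\ref{split}) therefore has trace $\Tr[VDf'_\Lambda(D)]$, and the second has trace $\Tr[VD\vartheta_\Lambda'(D)f_\Lambda(D)]=0$.

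\bigskip

{\it Appendix B. Proof of (\ref{plateau})}. The left-hand side is the value of $Q$ for $n(\omega)=-\int_{\omega/\Lambda}^\infty f$, where the sign of $n$ is immaterial by linearity. By (\ref{sumrule}) it depends only on the end geometries. For a static metric $M=\gamma/\sqrt{\det\gamma}$, where $\gamma=\sigma/\alpha^2$ is the optical metric, and $D$ is the operator $d\,{*_\gamma}$ on exact two-forms. It has the spectrum of the curl of $\gamma$. We may thus replace the actual history by one with $\beta=0$ and with optical metrics $\gamma_t$ that interpolate between $\gamma_1$ and $\gamma_2$. We take $\gamma_t$ independent of $t$ near $t_1$, near $t_2$ and for $|x|\ge r_0$.

The quantity to be computed is $-\int dt\Tr[V\phi(D/\Lambda)]$, with the odd function $\phi(x)=xf(|x|)$. Split $\phi=\phi_1+\phi_2$ by multiplying its Fourier transform by a smooth even cutoff, supported in $|\tau|<\delta\Lambda$ and equal to one for $|\tau|<\delta\Lambda/2$. Any given Schwartz seminorm of $\phi_2$ is smaller than any given power of $1/\Lambda$, with a constant bounded by finitely many derivatives of $f$. By (\ref{local}), $\phi_2$ can be absorbed in the error.

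For $\phi_1$, let $\hat D=\nabla\times M$ act on all square-integrable fields. It vanishes on the kernel of $P_M$, and $\phi_1(0)=0$, so
\[
\Tr\big[V\phi_1(D/\Lambda)\big]=\Tr\big[M^{-1}\dot M\,\phi_1(\hat D/\Lambda)\,\chi\big].
\]
The operator $\phi_1(\hat D/\Lambda)$ is a superposition of propagators for times shorter than $\delta$, and these have finite speed. For small $\delta$, the trace depends only on the metric in $|x|<r_0+1$. Place this ball in a three-torus, and extend $\gamma_t$ to it independently of $t$. The trace is unchanged, and $\phi_2$ is negligible on the torus as well. There the spectrum on exact two-forms is discrete and avoids zero. By first-order perturbation theory, the time integral equals $\Sigma_1-\Sigma_2$, where $\Sigma_i=\sum\sgn(\lambda)\,n(|\lambda|)$ runs over the eigenvalues of curl for $\gamma_i$.

Let $\eta_i(z)=\sum\sgn(\lambda)|\lambda|^{-z}$. On a closed Riemannian three-manifold this function is holomorphic for ${\rm Re}\,z>-2$ \cite[Corollary 1.16]{BCV}. As for any operator of Dirac type, it grows at most polynomially in vertical strips \cite{DG}. Mellin inversion, followed by a shift of the contour to ${\rm Re}\,z=-3/2$, yields
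\[
\Sigma_i=-\frac1{2\pi i}\int_{{\rm Re}\,z=4}\frac{dz}{z}\,\Lambda^z\,\eta_i(z)\int_0^\infty x^zf(x)\,dx
=-\eta_i(0)\int_0^\infty f\,dx+O\big(\Lambda^{-3/2}\|f\|_{C^{k_0}}\big).
\]
The Atiyah--Patodi--Singer theorem \cite[Theorem 4.14]{APS} states that a compact oriented Riemannian four-manifold, with a product metric near its boundary, has signature $\frac13\int p_1-\eta(0)$, where $\eta$ refers to the boundary. The cylinder over the torus, with metric $dt^2+\gamma_t$, has zero signature. Hence $\eta_2(0)-\eta_1(0)=\frac13\int p_1$.

It remains to compare this integral with the Lorentzian one. The form $p_1$ is conformally invariant, so we may divide the physical metric by $\alpha^2$. Outside the compact region in (iii), the result is $-dt^2+\gamma_1$ or $-dt^2+\gamma_2$. There $p_1$ vanishes, and the Levi-Civita connection coincides with that of $dt^2+\gamma_t$. The Pontryagin forms of two connections that agree outside a compact set differ by the exterior derivative of a form with compact support. The two integrals are therefore equal, and $\eta_2(0)-\eta_1(0)=2\cA$. This proves (\ref{plateau}).

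\end{document}
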